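\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\kohnert}{\mathfrak{K}}
\newcommand{\fSchur}{\mathcal{S}^{\mathrm{flag}}}
\newcommand{\ch}{\mathrm{char}}

\begin{document}

\title{A short proof of Kohnert's rule for flagged Schur modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armon, Assaf, Bowling and Ehrhard proved that the character of the flagged Schur module of a northwest diagram is its Kohnert polynomial, and that this fails for all other $\%$-avoiding diagrams. Their argument relies on Demazure crystals, rectification and a labeling algorithm. We give a short proof that uses none of these. The key step is that Kohnert moves commute with an operator on sets of diagrams that lowers cells in an initial segment of the columns. This follows from four identities for a single column.
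\end{abstract}

\maketitle

%
\section{Introduction}
%

A finite set $D$ of cells in the plane determines a representation of the Borel subgroup of $\mathrm{GL}_n$, its \emph{flagged Schur module} $\fSchur_D$. The characters of these modules include the Demazure characters, which come from left-justified diagrams, and the Schubert polynomials, which come from Rothe diagrams \cite{KP04}. Both kinds of diagram are \emph{northwest}. For northwest diagrams, and for the wider class of \emph{$\%$-avoiding} diagrams, Magyar \cite{Mag98} used Bott--Samelson varieties to compute the character by a recurrence in the Demazure operators $\pi_r$; see also Reiner and Shimozono \cite{RS98}.

Kohnert \cite{Koh91} generated the monomials of a Demazure character by moving the cells of a left-justified diagram, and he proposed the same rule for Schubert polynomials. That case was treated by Winkel \cite{Win03} and by Assaf \cite{Ass-KR}. Assaf and Searles \cite{AS22} applied the rule to an arbitrary diagram to define the \emph{Kohnert polynomial} $\kohnert_D$. Their conjecture that $\kohnert_D=\ch(\fSchur_D)$ for northwest $D$ was proved by Armon, Assaf, Bowling and Ehrhard \cite{AABE}, who verified Magyar's recurrence for $\kohnert_D$. Their verification rests on Assaf's theorem \cite{Ass-KC} that the Kohnert diagrams of $D$ form a union of Demazure crystals, and on the rectification and labeling algorithms behind that theorem.

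In this paper, we verify the recurrence directly. We replace the crystal operators by a simpler operator $\Lambda_r$ on sets of diagrams: choose an initial segment of the columns, and in each of them move the cell in row $r$ down to row $r+1$ if there is room. We show that $\Lambda_r$ commutes with taking the closure under Kohnert moves, and that it acts as $\pi_r$ on the characters of the sets that arise. Magyar's recurrence is our starting point, as it is in \cite{AABE}. Beyond it we use only two textbook facts about reduced words. In particular, Kohnert's rule for Demazure characters and for Schubert polynomials is a consequence of the argument and not an input to it.

Section~\ref{sec:defs} contains the definitions and Magyar's recurrence. In Section~\ref{sec:operators}, we prove that $\Lambda_r$ commutes with Kohnert moves. In Section~\ref{sec:admissible}, we compute its effect on characters by induction on the number of columns, and we deduce the main result, Theorem~\ref{thm:main}.

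The operator $\Lambda_r$ has two close relatives. It is an analog for Kohnert diagrams of the mitosis of Knutson and Miller \cite{KM05,Mil03} on pipe dreams. Also, its iterates assign nested subwords to successive columns, so the sets it generates are a form of the liftable-standard tableaux of Lakshmibai and Magyar \cite{LM98}; see also \cite{LLM02}. Theorem~\ref{thm:character} is in substance the character formula for those tableaux, and we include a direct proof. The new ingredient is the commutation with Kohnert moves, Proposition~\ref{prop:commute}. A precursor of one of its two inclusions is the lemma in \cite[Section~3]{AABE} that compares the Kohnert diagrams of $D$ and $s_rD$.

We end with the converse from \cite{AABE}: among $\%$-avoiding diagrams, only the northwest ones obey Kohnert's rule. Our proof of this part is a condensed form of theirs.

%
\section{Characters and Kohnert diagrams}
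%
\label{sec:defs}

\subsection{Flagged Schur modules}

Fix $n$, and write $[k]=\{1,\ldots,k\}$, with $[0]=\varnothing$. A \newword{column} is a subset of $[n]$, and a \newword{diagram} is a sequence $D=(D_1,\ldots,D_m)$ of $m\ge0$ columns. We identify $D$ with its set of \newword{cells} $(i,c)$, where $i\in D_c$, drawn with row $1$ at the top and column $1$ at the left. Put $x^C=\prod_{i\in C}x_i$ for a column $C$, and $x^D=\prod_c x^{D_c}$. For a set $X$ of diagrams, always with a common number of columns, put
\[ \ch(X)=\sum_{T\in X}x^T . \]

Let $Z$ be the upper triangular $n\times n$ matrix with indeterminates on and above the diagonal. For a diagram $T$ with $|T_c|=|D_c|$ for all $c$, let $\Delta_T$ be the product over $c$ of the minors of $Z$ with row set $T_c$ and column set $D_c$.

\begin{definition}
The \newword{flagged Schur module} $\fSchur_D$ is the $\mathbb{C}$-span of the $\Delta_T$. Invertible upper triangular matrices $A$ act on it by the substitution $Z\mapsto AZ$. Its \newword{character} $\ch(\fSchur_D)$ is the trace of $A=\mathrm{diag}(x_1,\ldots,x_n)$.
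\end{definition}

This diagonal matrix scales $\Delta_T$ by $x^T$. If $T$ is obtained from $D$ by moving cells up within their columns, then the diagonal term of each minor is a nonzero monomial that no other term cancels. In that case $\Delta_T\ne0$, so $x^T$ occurs in $\ch(\fSchur_D)$.

\subsection{Magyar's recurrence}

\begin{definition}
Rows $i<j$ of $D$ form a \newword{northwest pair} if $(j,c),(i,l)\in D$ with $c<l$ implies $(i,c)\in D$. The diagram is \newword{northwest} if all pairs of rows are northwest pairs. It is \newword{$\%$-avoiding} if $(j,c),(i,l)\in D$ with $i<j$ and $c<l$ implies that $(i,c)\in D$ or $(j,l)\in D$.
\end{definition}

For $1\le r<n$, the transposition $s_r$ acts on diagrams by exchanging rows $r$ and $r+1$, and on polynomials by exchanging $x_r$ and $x_{r+1}$. Set
\[ \partial_r f=\frac{f-s_rf}{x_r-x_{r+1}}, \qquad \pi_rf=\partial_r(x_rf). \]
We say that row $r$ is \newword{contained} in row $r+1$ if every column containing $r$ also contains $r+1$. We quote Magyar's theorem in the form used in \cite{AABE}.

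\begin{theorem}[\cite{Mag98}]\label{thm:magyar}
Let $D=(D_1,\ldots,D_m)$ be northwest.
\begin{itemize}
\item[(M1)] If $D$ has no cells, then $\ch(\fSchur_D)=1$.
\item[(M2)] If $D_1=[k]$, then $\ch(\fSchur_D)=x_1\cdots x_k\,\ch(\fSchur_{(D_2,\ldots,D_m)})$.
\item[(M3)] If row $r$ is contained in row $r+1$, then $\ch(\fSchur_D)=\pi_r\,\ch(\fSchur_{s_rD})$.
\end{itemize}
\end{theorem}

\subsection{Kohnert's rule}

\begin{definition}[\cite{Koh91,AS22}]
A \newword{Kohnert move} lifts the rightmost cell of some row to the nearest vacant position above it in its column, provided there is one. For a set $X$ of diagrams, $\KD(X)$ is the smallest set that contains $X$ and is closed under Kohnert moves. We write $\KD(D)$ for $\KD(\{D\})$. The \newword{Kohnert polynomial} of $D$ is $\kohnert_D=\ch(\KD(D))$.
\end{definition}

%
\section{Operators on diagrams}
%
\label{sec:operators}

In this section, we write Kohnert moves as operators that act on each column separately. The commutation we need can then be checked one column at a time.

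\subsection{Moves within a column}

\begin{definition}
Let $C$ be a column. If $j\notin C$, put $u_jC=C$. If $j\in C$, let $u_jC$ be the result of replacing $j$ by the largest element of $[j]\setminus C$; this is undefined when $[j]\subseteq C$. If $r\in C$ and $r+1\notin C$, let $d_rC$ be the result of replacing $r$ by $r+1$. Otherwise put $d_rC=C$.
\end{definition}

For example, $u_4\{1,3,4\}=\{1,2,3\}$ and $d_1\{1,3,4\}=\{2,3,4\}$. Operators are composed from right to left, and an identity between partially defined operators includes the assertion that both sides have the same domain. Since $j\notin u_jC$, we have $u_j^2=u_j$.

\begin{lemma}\label{lem:column}
We have $u_jd_r=d_ru_j$ for $j\ne r,r+1$, and
\[ u_{r+1}d_r=u_{r+1}, \qquad d_ru_r=u_r, \qquad u_rd_r=d_ru_{r+1}. \]
\end{lemma}

\begin{proof}
Let $j\ne r,r+1$. The first identity is clear unless $j>r+1$ and $u_j$ lifts a cell at least as far as row $r+1$. In that case, if neither of the rows $r,r+1$ is occupied, the cell stops in row $r+1$. If exactly one is occupied, the cell fills the other. If both are occupied, it passes over them. In each case the outcome is the same whether $d_r$ is applied before or after $u_j$.

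The other identities are read from the following table, which shows the effect of each operator on $C\cap\{r,r+1\}$. A star means that the nearest vacancy above row $r$ is also filled, the result being undefined if there is none.
\[
\begin{array}{c|cccc}
 & \varnothing & \{r\} & \{r+1\} & \{r,r+1\}\\ \hline
d_r & \varnothing & \{r+1\} & \{r+1\} & \{r,r+1\}\\
u_r & \varnothing & \varnothing^* & \{r+1\} & \{r+1\}^*\\
u_{r+1} & \varnothing & \{r\} & \{r\} & \{r\}^*
\end{array}
\qedhere
\]
\end{proof}

\subsection{Sweeps and drops}

\begin{definition}
Consider diagrams with $m$ columns, and let $0\le b,c\le m$. The \newword{sweep} $U_j^c$ applies $u_j$ to each of the columns $c+1,\ldots,m$, and is defined when all of these applications are. The \newword{drop} $L_r^b$ applies $d_r$ to each of the columns $1,\ldots,b$. For a set $X$ of diagrams, put
\[ \Lambda_rX=\{L_r^bT \mid T\in X,\ 0\le b\le m\}. \]
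\end{definition}

Note that $X\subseteq\Lambda_rX$ and that $\Lambda_r$ preserves unions. A Kohnert move of the cell $(j,c)$ is an application of $U_j^{c-1}$. Conversely, a sweep is a sequence of Kohnert moves, made from right to left. Hence $\KD(X)$ is the closure of $X$ under sweeps.

\begin{proposition}\label{prop:commute}
For every set $X$ of diagrams, $\KD(\Lambda_rX)=\Lambda_r\KD(X)$.
\end{proposition}

\begin{proof}
Write $d=d_r$ and $L^b=L_r^b$. If $b\le c$, then $U_j^c$ and $L^b$ act on different columns, so they commute. They also commute if $j\ne r,r+1$, by Lemma~\ref{lem:column}. For $b>c$, we claim the four identities on the left below. On the first $c$ columns, both sides of each act as $d$. What they assert on the other columns is shown on the right.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & \text{columns } c+1,\ldots,b & \text{columns } b+1,\ldots,m\\ \hline
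U_{r+1}^cL^b=L^cU_{r+1}^c & u_{r+1}d=u_{r+1} & u_{r+1}=u_{r+1}\\
U_r^cL^b=L^mU_{r+1}^cU_r^b & u_rd=du_{r+1} & u_r=du_{r+1}u_r\\
L^bU_r^c=U_r^cL^c & du_r=u_r & u_r=u_r\\
L^bU_{r+1}^c=U_{r+1}^bU_r^cL^m & du_{r+1}=u_rd & u_{r+1}=u_{r+1}u_rd
\end{array}
\]
All of these follow from Lemma~\ref{lem:column}, the two longer ones because
\[ du_{r+1}u_r=u_rdu_r=u_r^2=u_r, \qquad u_{r+1}u_rd=u_{r+1}du_{r+1}=u_{r+1}^2=u_{r+1}. \]

By the first two identities, a drop followed by a sweep can always be rewritten as sweeps followed by a drop. So $\Lambda_r\KD(X)$ is closed under sweeps. It contains $\Lambda_rX$, and therefore contains $\KD(\Lambda_rX)$. By the last two identities, a sweep followed by a drop can always be rewritten as a drop followed by sweeps. Moving a drop in this way past each sweep of a sequence in turn gives $\Lambda_r\KD(X)\subseteq\KD(\Lambda_rX)$.
\end{proof}

This gives a version of (M3) for sets of Kohnert diagrams.

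\begin{lemma}\label{lem:step}
If $D$ is northwest and row $r$ is contained in row $r+1$, then $s_rD$ is northwest and $\KD(D)=\Lambda_r\KD(s_rD)$.
\end{lemma}

\begin{proof}
In $s_rD$, row $r+1$ is contained in row $r$, so these rows form a northwest pair. Any other two rows keep the relative order they had in $D$. Thus $s_rD$ is northwest.

Call a cell $(r+1,c)\in D$ \emph{free} if $(r,c)\notin D$. Since $D$ is northwest, each free cell lies to the right of all cells of row $r$, and hence of all cells of row $r+1$ that are not free. The diagram $L_r^b(s_rD)$ is obtained from $D$ by raising the free cells in columns greater than $b$ by one row. Made from right to left, these are Kohnert moves, and for $b=m$ there are none. So $D\in\Lambda_r\{s_rD\}\subseteq\KD(D)$. By Proposition~\ref{prop:commute},
\[ \KD(D)=\KD(\Lambda_r\{s_rD\})=\Lambda_r\KD(s_rD). \qedhere \]
\end{proof}

%
\section{Characters of admissible sets}
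%
\label{sec:admissible}

It remains to show that $\Lambda_r$ acts on characters as $\pi_r$. This is false for arbitrary sets, but it holds for the sets produced by the recurrence.

\subsection{Braid relations}

For a column $C$ and a set $Y$ of diagrams, let $C\times Y$ be the set of diagrams formed by placing $C$ to the left of a member of $Y$. Separating the drop with $b=0$ from the others gives
\begin{equation}\label{e:split}
\Lambda_r(C\times Y)=(C\times Y)\cup(d_rC\times\Lambda_rY).
\end{equation}
For a word $\rho=r_1\cdots r_\ell$, write $d_\rho=d_{r_1}\cdots d_{r_\ell}$ and $\Lambda_\rho=\Lambda_{r_1}\cdots\Lambda_{r_\ell}$. Iterating \eqref{e:split}, we get
\begin{equation}\label{e:subwords}
\Lambda_\rho(C\times Y)=\bigcup_{\sigma\text{ a subword of }\rho}d_\sigma C\times\Lambda_\sigma Y .
\end{equation}

\begin{lemma}\label{lem:braid}
The operators $d_\rho$ and $\Lambda_\rho$ are unchanged when $\rho$ is altered by the relations
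\[ rr\sim r, \qquad rs\sim sr \ \text{ if } |r-s|>1, \qquad rsr\sim srs \ \text{ if } |r-s|=1. \]
\end{lemma}

\begin{proof}
For $d$, the first two relations are clear, and both sides of the third push the cells in the three rows involved to the bottom of those rows. For $\Lambda$, we use induction on the number $m$ of columns. If $m=0$, every $\Lambda_r$ is the identity. If $m>0$, every set of diagrams is a union of sets $C\times Y$, so we may use \eqref{e:subwords}. In each relation, every subword of either side is equivalent to a subword of the other side. By induction, the two sides give the same union.
\end{proof}

We use two standard facts \cite[Theorems~3.3.1 and~2.2.2]{BB05}. Any two reduced words for a permutation $w\in S_n$ are connected by the last two relations of Lemma~\ref{lem:braid}. The reduced subwords of a reduced word for $w$ represent exactly the permutations $v\le w$ in Bruhat order. By the first fact, we may define $d_w$ and $\Lambda_w$ using any reduced word for $w$. Then
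\begin{equation}\label{e:hecke}
\Lambda_r\Lambda_w=\begin{cases}\Lambda_{s_rw}&\text{if } s_rw>w,\\ \Lambda_w&\text{if } s_rw<w,\end{cases}
\end{equation}
and likewise for $d$.

Write $v[k]=\{v(1),\ldots,v(k)\}$. Since $s_rv<v$ exactly when $v^{-1}(r+1)<v^{-1}(r)$,
\begin{equation}\label{e:descent}
r+1\in v[k] \text{ and } r\notin v[k] \quad\Longrightarrow\quad s_rv<v .
\end{equation}
So if $s_rv>v$, then $d_r$ acts on $v[k]$ as $s_r$ does. By induction on length, $d_v[k]=v[k]$. Now take $\rho$ in \eqref{e:subwords} to be a reduced word for $w$. By \eqref{e:hecke}, each subword gives the same operators as some reduced subword, and so
\begin{equation}\label{e:bruhat}
\Lambda_w([k]\times Y)=\bigcup_{v\le w}v[k]\times\Lambda_vY .
\end{equation}

\subsection{Demazure operators on admissible sets}

\begin{definition}
Every set of diagrams with $0$ columns is \newword{admissible}. A set of diagrams with $m>0$ columns is admissible if it is a union, possibly empty, of sets $\Lambda_w([k]\times Y)$, where $w\in S_n$, $0\le k\le n$, and $Y$ is an admissible set of diagrams with $m-1$ columns.
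\end{definition}

Admissible sets are closed under unions and, by \eqref{e:hecke}, under each $\Lambda_r$.

\begin{theorem}\label{thm:character}
If $X$ is admissible, then $\ch(\Lambda_rX)=\pi_r\,\ch(X)$.
\end{theorem}

\begin{proof}
We use induction on the number $m$ of columns. The case $m=0$ holds because $\pi_r1=1$. For $m>0$, write $X$ as a union of sets $\Lambda_w([k]\times Y)$ as in the definition, and also as $X=\bigsqcup_C C\times X_C$. By \eqref{e:bruhat}, $X_C$ is the union of the sets $\Lambda_vY$, taken over these triples $(w,k,Y)$ and all $v\le w$ with $v[k]=C$. In particular, $X_C$ is admissible. A drop $L_r^b$ keeps the first column within its orbit under $s_r$, so we may treat each orbit separately.

Suppose $s_rC=C$. Then $\Lambda_r(C\times X_C)=C\times\Lambda_rX_C$ by \eqref{e:split}. By induction, and since $x^C$ is symmetric in $x_r,x_{r+1}$, its character is $\pi_r(x^C\ch(X_C))$, as required.

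Now suppose the orbit is $\{C,C'\}$, with $r\in C$ and $r+1\in C'$. Put $P=X_C$ and $Q=X_{C'}$. Each of the sets $\Lambda_vY$ making up $Q$ has $v[k]=C'$, so $s_rv<v$ by \eqref{e:descent}. Thus $\Lambda_vY=\Lambda_r(\Lambda_{s_rv}Y)$. Moreover $\Lambda_{s_rv}Y\subseteq P$, because $s_rv\le w$ and $s_rv[k]=C$. Hence
\[ \Lambda_rQ=Q\subseteq\Lambda_rP, \]
and \eqref{e:split} gives
\[ \Lambda_r\bigl((C\times P)\sqcup(C'\times Q)\bigr)=(C\times P)\sqcup(C'\times\Lambda_rP). \]
Let $p=\ch(P)$ and $q=\ch(Q)$. By induction, $\ch(\Lambda_rP)=\pi_rp$ and $q=\pi_rq$. After cancelling the common factor $x^{C\cap C'}$, we must show that
\[ \pi_r(x_rp+x_{r+1}q)=x_rp+x_{r+1}\pi_rp . \]
The Leibniz rule $\partial_r(x_rf)=f+x_{r+1}\partial_rf$, applied to $f=x_rp$, shows that $\pi_r(x_rp)$ equals the right side. Finally, $\pi_r(x_{r+1}q)=\partial_r(x_rx_{r+1}q)=0$, since $q=\pi_rq$ is symmetric in $x_r,x_{r+1}$.
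\end{proof}

\subsection{Kohnert polynomials of northwest diagrams}

We now combine Lemma~\ref{lem:step} with Theorem~\ref{thm:character} to obtain the main theorem of \cite{AABE}.

\begin{theorem}\label{thm:main}
For every northwest diagram $D$, we have $\kohnert_D=\ch(\fSchur_D)$. In particular, the Kohnert polynomials of northwest diagrams satisfy \textup{(M1)--(M3)}.
\end{theorem}

\begin{proof}
We prove the equality together with the claim that $\KD(D)$ is admissible, by induction on the number of columns plus the sum of the row indices of the cells. Both statements are trivial when there are no columns.

Suppose $D_1=[k]$ for some $k\ge0$, and let $D'=(D_2,\ldots,D_m)$, which is northwest. The cells of the first column can never move, and they do not affect the moves in other columns. So $\KD(D)=[k]\times\KD(D')$. By induction this set is admissible, and its character is $x_1\cdots x_k\,\ch(\fSchur_{D'})$. This equals $\ch(\fSchur_D)$ by (M2).

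Otherwise, there is an $r$ with $r\notin D_1$ and $r+1\in D_1$. Since $D$ is northwest, row $r$ is empty. By Lemma~\ref{lem:step}, $s_rD$ is northwest and $\KD(D)=\Lambda_r\KD(s_rD)$. The induction hypothesis applies to $s_rD$, so $\KD(s_rD)$ is admissible, and hence so is $\KD(D)$. By Theorem~\ref{thm:character} and (M3),
\[ \kohnert_D=\pi_r\kohnert_{s_rD}=\pi_r\,\ch(\fSchur_{s_rD})=\ch(\fSchur_D). \qedhere \]
\end{proof}

For example, let $D=(\{2,3\},\{3,4\})$. Then $\KD(D)=\Lambda_1\Lambda_2([2]\times Y)$, where $Y=\KD((\{2,4\}))$ consists of the five $2$-element subsets of $[4]$ other than $\{3,4\}$. We have $\Lambda_1Y=Y$, while $\Lambda_2Y=\Lambda_1\Lambda_2Y$ contains all six. By \eqref{e:bruhat}, there are $5$, $6$ and $6$ Kohnert diagrams with first column $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, respectively.

We turn to the converse. The kind of monomial used to separate the two polynomials, and the descent through the rows, both come from \cite{AABE}.

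\begin{theorem}\label{thm:converse}
A $\%$-avoiding diagram $D$ with $\kohnert_D=\ch(\fSchur_D)$ is northwest.
\end{theorem}

\begin{proof}
Suppose $D$ is not northwest. Choose rows $r<s$ that are not a northwest pair, with $s-r$ minimal. There are $c<l$ with $(s,c),(r,l)\in D$ and $(r,c)\notin D$, and $\%$-avoidance gives $(s,l)\in D$. Let $J$ be the set of indices of the columns that contain $s$ but not $r$. Let $E$ be obtained from $D$ by replacing $s$ with $r$ in these columns. Then $x^E$ occurs in $\ch(\fSchur_D)$, so $x^E=x^T$ for some $T\in\KD(D)$.

Fix a sequence of Kohnert moves from $D$ to $T$. No move decreases the number of cells in the first $h$ rows, and this number is the same for $D$ and $T$ unless $r\le h<s$. So every move starts and ends within rows $r,\ldots,s$. In particular, no cell leaves row $r$, no cell enters row $s$, and the cells that leave row $s$ are its $|J|$ rightmost ones. Their columns cannot be exactly $J$, since $c\in J$, $l\notin J$ and $c<l$. One of them therefore lies in a column that contains $r$.

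Hence there is a cell $(k,b)\in D\setminus T$ with $(r,b)\in D$. Choose one with $k$ minimal, and note that $r<k\le s$. Cells only rise within their columns, so there is a cell $(i,b)\in T\setminus D$ with $r\le i<k$. Here $i\ne r$, because $(r,b)\in D$. Row $i$ thus has the same number of cells in $D$ and $T$, so it contains a cell $(i,a)\in D\setminus T$.

By minimality of $s-r$, rows $i,k$ and rows $r,i$ are northwest pairs of $D$. The first pair forces $a<b$, since $(k,b)\in D$ and $(i,b)\notin D$. The second pair then forces $(r,a)\in D$. So the cell $(i,a)$ contradicts the minimality of $k$.
\end{proof}

The $\%$-avoiding hypothesis cannot be removed. The diagram $D=(\{2\},\{1\})$ is not northwest, and yet $\kohnert_D=x_1^2+x_1x_2=\ch(\fSchur_D)$.

\end{document}
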